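\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\da}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\red}{red}

\begin{document}

\title{Local classification of double Lie algebroids and Lie bialgebroids via total diagrams}
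\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two sides of a double Lie algebroid map to its total Lie 2-algebroid. This \emph{total diagram} is a nonlinear refinement of the core diagram. This paper proves that the germ of an arbitrary double Lie algebroid at an arbitrary point is classified by one integer and the homotopy class of its total diagram, and it determines the diagrams that occur. No transitivity or regularity is assumed. Each germ is the product of a double tangent bundle with an explicit comma double Lie algebroid, which is built from two morphisms that can be chosen independently of each other.

The corresponding classification of Lie bialgebroids is established as well: each germ is assembled from a symplectic vector space, a Courant algebroid and two Dirac structures that need not be transverse.

These results are then used to extend Conn's linearisation theorem to double Lie algebroids and Lie bialgebroids whose two anchors together span the tangent space.
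\end{abstract}

\tableofcontents

\section{Introduction}

Double Lie algebroids were introduced by Mackenzie as the infinitesimal objects of double Lie groupoids, see \cite{Mackenzie11}. They include matched pairs of Lie algebroids, tangent prolongations, and the cotangent doubles of Lie bialgebroids. A basic problem is to describe them in terms of simpler data. A double Lie algebroid $(D;A,B;M)$ with core $C$ has a \emph{core diagram}
\[ A\overset{\da_A}{\longleftarrow} C\overset{\da_B}{\longrightarrow}B \]
of Lie algebroid morphisms. Following the work of Brown and Mackenzie on double groupoids \cite{BrMa92}, Jotz Lean and Mackenzie \cite{JoMa21} proved that this diagram determines $D$ when $\da_A$ and $\da_B$ are both surjective. In general it does not. For instance, the core diagram of a matched pair of Lie algebras forgets the two actions.

This paper solves the local form of the problem for \emph{all} double Lie algebroids. The sum of the two differentials of $D$ defines a Lie 2-algebroid $\Tot D$, and the zero sections define the \emph{total diagram}
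\[ A\longrightarrow \Tot D\longleftarrow B. \]
Its linear part contains the two core-anchors. Consider more generally a diagram $\fc=(A\to X\leftarrow B)$ of germs, with $A$ and $B$ Lie algebroids and $X$ a Lie 2-algebroid, over three possibly different bases. It is \emph{admissible} if both base maps are transverse to the anchor of $X$. It is \emph{minimal} if the differentials of the three tangent complexes vanish at the base points. Section \ref{sec:class} associates to each minimal admissible diagram an explicit double Lie algebroid $D(\fc)$, and proves the following theorem (see Theorem \ref{thm:class}).

\begin{thm}\label{intro1}
Each germ of a double Lie algebroid is isomorphic to $D(\fc)\times TT\R^k$ for a minimal admissible diagram $\fc$ and an integer $k\geq0$. The integer $k$ is unique, and $\fc$ is unique up to isomorphisms of its three terms and homotopies of its two arrows. All $\fc$ and all $k$ occur.
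\end{thm}

The two arrows of $\fc$ are subject to no joint condition. That is, the compatibility equations between the two Lie algebroid structures on $D$ \cite{GrJoMaMe18} are solved locally: their general solution is given by two unrelated morphisms into a common target.

\medskip

Lie bialgebroids are the infinitesimal objects of Poisson groupoids \cite{MaXu94}. They are the same as pairs of transverse Dirac structures in a Courant algebroid \cite{LiWeXu97}. Theorem \ref{intro1} applies to their cotangent doubles but forgets the pairing, so they are treated separately. Write $\TT V=TV\oplus T^*V$. Take a germ $E_0$ of a Courant algebroid over $(N,o)$, two vector spaces $V_1,V_2$, and two Dirac structures $\Lambda_i\subseteq E_0\times\TT V_i$. Assume that the anchors of $E_0$, $\Lambda_1$ and $\Lambda_2$ vanish at the base points. Then $\Lambda_i$ projects to a Lagrangian subalgebra $\fl_i$ of the fibre $\fd$ of $E_0$ at $o$. Choose sections $e_1,\ldots,e_n$ of $E_0$ whose values at $o$ are a basis of a complement of $\fl_1+\fl_2$ in $\fd$, and set
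\begin{equation}\label{eq:normalform}
\begin{split}
E&=E_0\times\TT(V_1\times V_2\times\R^n),\\
L_1&=\Lambda_1\times T(V_2\times\R^n),\qquad
L_2=\Phi\bigl(\Lambda_2\times T(V_1\times\R^n)\bigr).
\end{split}
\end{equation}
Here $\Phi$ is the time one flow of the section $\sum_i w^ie_i$, with $w^i$ the coordinates of $\R^n$. The second main result is the following (see Theorem \ref{thm:bialg}).

\begin{thm}\label{intro2}
The Dirac structures \eqref{eq:normalform} form a Lie bialgebroid near the base point. Each germ of a Lie bialgebroid is isomorphic to the product of one of these with the Lie bialgebroid of a symplectic vector space $\R^{2j}$. A complete set of invariants consists of $j$, of $E_0$, and of the Morita classes of $\Lambda_1$ and $\Lambda_2$ over $E_0$, up to the simultaneous action of $\Aut(E_0)$.
\end{thm}

Like Weinstein's splitting theorem \cite{Weinstein83}, these two results reduce a classification to objects whose anchors vanish at a point. The data cannot be finite-dimensional in general, since they include all germs of Poisson structures. They become so under the hypothesis of Conn's theorem \cite{Conn85} (see Theorems \ref{thm:conn1} and \ref{thm:conn2}).

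\begin{thm}\label{intro3}
Consider a germ of a double Lie algebroid with sides $A$ and $B$, or of a Lie bialgebroid $(A,B=A^*)$. Assume that $\rho_A(A_o)+\rho_B(B_o)=T_oM$, and that each of $A$ and $B$ is either transitive or has a compact semisimple isotropy algebra at $o$. Then the germ is classified by an integer and finite-dimensional Lie algebraic data. It is real analytic in suitable coordinates.
\end{thm}

\subsection{The model from double groupoids}

Two groupoid morphisms $f\colon G\to \mathcal X$ and $g\colon H\to\mathcal X$ over a common base define a double groupoid. Its squares have two edges in $G$ and two edges in $H$, and commute in $\mathcal X$. Lu and Weinstein \cite{LuWe89} obtain their symplectic double groupoids in this manner. Andruskiewitsch and Natale \cite{AnNa09} show that each discrete double groupoid with the filling condition is an extension of one of this kind by a bundle of abelian groups.

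If the three bases are different, a natural double base is the set of objects of the comma category of $g$ and $f$. These are the triples $(\mu,\gamma,\nu)$ with $\gamma$ an arrow of $\mathcal X$ from $g(\nu)$ to $f(\mu)$. The base of $D(\fc)$ is an infinitesimal version of a slice in this set. The arrow $\gamma$ becomes the variable $w$ in \eqref{eq:normalform}, and the abelian extension is absorbed in the degree $2$ part of $X$. This picture is only a guide: none of the objects in this paper is assumed to be integrable.

\subsection{Earlier work}

Obster \cite{Obster26} extends the theorem of Brown and Mackenzie to double groupoids with one surjective core map. The Lie 2-algebroid $\Tot D$ is the bicrossproduct of \cite{Jotz19}, and Theorem \ref{thm:comma} below extends the comma construction of \cite{JoMa21}.

Liu and Xu \cite{LiXu02} study the local structure of Lie bialgebroids at regular points. They describe the transitive ones by equivalence classes of solutions of a system of equations. For dynamical $r$-matrices, finite-dimensional moduli were obtained by Etingof and Schiffmann \cite{EtSc01} under a reductivity assumption. The closest result at singular points is due to Bischoff, Bursztyn, Lima and Meinrenken \cite[\S7]{BBLM20}. They split a Lie bialgebroid into a symplectic factor and a transverse Lie bialgebroid whose Poisson structure vanishes at the point. Theorem \ref{intro2} classifies this transverse factor.

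Two further ideas are borrowed. The view of a pair of Dirac structures as an intersection of shifted Lagrangians comes from \cite{PTVV13,PySa20}, and underlies the integrations in \cite{Alvarez24}. The enlargement of a base by the flow of a tautological section is the spray method, see \cite{CaMaSa20}.

\subsection*{Outline of the paper}

Section \ref{sec:prelim} recalls the graded description of double Lie algebroids and proves the needed lemmas on splittings and homotopies. Section \ref{sec:comma}, which is global, constructs the comma double Lie algebroid of a transverse diagram. Section \ref{sec:class} proves Theorem \ref{intro1}, and Section \ref{sec:bialg} proves Theorem \ref{intro2}. Section \ref{sec:conn} deduces Theorem \ref{intro3}.

\subsection*{Notation and conventions}

Manifolds and vector bundles are real, smooth and finite-dimensional. The base point of each germ is written $o$, and maps of germs preserve base points. The base map of a morphism $f$ is $f_0$, and its linear part is again written $f$. Signs in bigraded algebras are governed by the total degree.

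\section{Preliminaries}\label{sec:prelim}

This section collects the background on Lie 2-algebroids and double Lie algebroids. Lemmas \ref{lem:minimal} and \ref{lem:homotopy} are known, see \cite{BBLM20,SeSi20}. Short proofs are included since the precise statements are used later.

\subsection{Double Lie algebroids and their total diagrams}

A \textbf{Lie 2-algebroid} $X$ over $N$ is a graded manifold with local coordinates $x,\xi,\eta$ of degrees $0,1,2$, together with a vector field $Q=Q_X$ of degree $1$ such that $Q^2=0$. Morphisms are maps of graded manifolds that intertwine these vector fields. Lie algebroids are the Lie 2-algebroids without coordinates of degree $2$. The linear part of $Q$ at $m\in N$ is the \textbf{tangent complex}
\[ X_{2,m}\overset{\da}{\longrightarrow}X_{1,m}\overset{\rho}{\longrightarrow}T_mN. \]
A morphism is a \textbf{weak equivalence} at $m$ if it induces a quasi-isomorphism of tangent complexes there. For germs this refers to $m=o$. A germ is \textbf{minimal} if $\da$ and $\rho$ vanish at $o$. By the inverse function theorem, a weak equivalence of minimal germs is an isomorphism.

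The pullback of $X$ along a submersion $s\colon P\to N$ is $s^!X=T[1]P\times_{T[1]N}X$. It is locally $X\times T[1]\R^n$, so $\pr\colon s^!X\to X$ is a weak equivalence. A morphism $Y\to s^!X$ is the same as a map $z$ from the base of $Y$ to $P$, together with a morphism $Y\to X$ over $sz$. Let $\alpha\colon A'\to A$ be a weak equivalence of germs of Lie algebroids, with $A$ minimal. Then $\alpha_0$ is a submersion. The induced morphism $A'\to\alpha_0^!A$ is an isomorphism, since at $o$ it is a quasi-isomorphism of two-term complexes that is the identity on the tangent space.

\medskip

By Voronov's theorem \cite{Voronov12}, see also \cite{MePi21}, a \textbf{double Lie algebroid} $(D;A,B;M)$ is the same as a bigraded manifold with local coordinates of bidegrees $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$, together with vector fields $Q_1$ and $Q_2$ of bidegrees $(1,0)$ and $(0,1)$ such that
\[ Q_1^2=Q_2^2=Q_1Q_2+Q_2Q_1=0. \]
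Morphisms preserve the bidegree and intertwine both vector fields. The functions of bidegree $(\bullet,0)$, with $Q_1$, are the functions on the side $A$. Those of bidegree $(0,\bullet)$, with $Q_2$, are the functions on $B$.

The \textbf{total Lie 2-algebroid} $\Tot D$ is this manifold with the total degree and $Q=Q_1+Q_2$. Its tangent complex is $C\to A\oplus B\to TM$. The first map is $(\da_A,-\da_B)$ up to an overall sign, and the anchor of the core is $\rho_C=\rho_A\da_A=\rho_B\da_B$. Taking the parts of bidegree $(\bullet,0)$ and $(0,\bullet)$ of a function defines two morphisms
\[ A\overset{i_A}{\longrightarrow}\Tot D\overset{i_B}{\longleftarrow}B, \]
which form the \textbf{total diagram} of $D$.

\begin{ex}\label{ex:TT}
The double tangent bundle $TT\R^k$ has the coordinates $x^i$, $Q_1x^i$, $Q_2x^i$, $Q_1Q_2x^i$. Morphisms $D\to TT\R^k$ are the same as smooth maps $M\to\R^k$. The three terms of its total diagram have acyclic tangent complexes.
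\end{ex}

\subsection{Two splitting lemmas}

The following graded version of the flow box theorem is used twice. Let $Z_1,\ldots,Z_n$ be homogeneous vector fields of degrees $\leq0$ with $[Z_i,Z_j]=0$ for all $i,j$. Let $y^1,\ldots,y^n$ be homogeneous functions vanishing at $o$, with $Z_iy^j=\pm\delta_i^j$. Then each function on $\{y=0\}$ extends uniquely near $o$ to a function annihilated by all $Z_i$. In degree $0$ the extension is given by the flow, and in negative degrees by a finite Taylor expansion. The germ is hence the product of $\{y=0\}$ with the space with coordinates $y$.

\begin{lem}\label{lem:minimal}
Each germ of a Lie 2-algebroid is the product of a minimal germ with copies of $T[1]\R$ and $T[1](\R[1])$.
\end{lem}

\begin{proof}
If the germ is not minimal, there is a function $y$ of degree $0$ or $1$ such that $y$ and $Qy$ belong to a coordinate system centred at $o$. Set $Z=\da/\da(Qy)$ and $Z'=[Q,Z]$. Then $[Z,Z]=0$. The bracket $[Z,Z']$ vanishes: if $Z$ is odd it is a multiple of $[Q,[Z,Z]]$, and otherwise it has degree $-3$. Hence also $[Z',Z']=\pm[Q,[Z,Z']]=0$. The pair $(Z',Z)$ is dual to $(y,Qy)$ up to sign, and its joint kernel is $Q$-invariant. So the factor with coordinates $y,Qy$ splits off, and induction completes the proof.
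\end{proof}

Let $D$ be a germ of a double Lie algebroid, and let $S\subseteq M$ be a submanifold through $o$ that is transverse to $\rho_C$. The \textbf{restriction} $D|_S$ is the zero locus of the functions $x,Q_1x,Q_2x,Q_1Q_2x$, where $x$ runs through defining functions of $S$. Morphisms to $D|_S$ are the morphisms to $D$ whose base map takes values in $S$. Call $S$ a \textbf{slice} if $T_oM=T_oS\oplus\rho_C(C_o)$.

\begin{lem}\label{lem:core}
\begin{enumerate}
\item If $S$ is transverse to $\rho_C$ and has codimension $k$, then $D\simeq D|_S\times TT\R^k$.
\item The restrictions of $D$ to any two slices are isomorphic. Their isomorphism class is written $D_{\min}$.
\item For each $c\in\Gamma(C)$, the flow of $\rho_C(c)$ lifts to local automorphisms of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
A section $c$ of the core defines a vector field $Z$ of bidegree $(-1,-1)$. Set $Z_1=[Q_1,Z]$, $Z_2=[Q_2,Z]$ and $Z_0=[Q_1,Z_2]=-[Q_2,Z_1]$. The vector field $Z_0$ has bidegree $(0,0)$, covers $\pm\rho_C(c)$, and commutes with $Q_1$ and $Q_2$. This proves (3).

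For (1), take $x$ vanishing on $S$ with $dx\circ\rho_C\neq0$ at $o$. Then $x$, $Q_1x$, $Q_2x$ and $Q_1Q_2x$ belong to a coordinate system. Choose $Z=\da/\da(Q_1Q_2x)$. The fields $Z_0,Z_2,Z_1,Z$ are dual up to sign to these four functions. The brackets $[Z,Z]$, $[Z,Z_i]$ and $[Z_i,Z_i]$, $i=1,2$, vanish because of their bidegrees. Applying $Q_1$ to $[Z,Z_2]=0$ and $Q_2$ to $[Z,Z_1]=0$ yields
\[ [Z_1,Z_2]+[Z,Z_0]=0,\qquad [Z_1,Z_2]-[Z,Z_0]=0. \]
So both brackets vanish. Applying $Q_i$ to $[Z,Z_0]=0$ gives $[Z_i,Z_0]=0$. The joint kernel of the four fields is invariant under $Q_1$ and $Q_2$. Hence $D\simeq D|_{\{x=0\}}\times TT\R$, and (1) follows by induction.

For (2), write $D=D|_S\times TT\R^k$ for a slice $S$. Any other slice $S'$ is the graph of a map $S\to\R^k$. By Example \ref{ex:TT}, the projection $D|_{S'}\to D|_S$ is an isomorphism.
\end{proof}

\subsection{Homotopies and diagrams}

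Let $Y$ and $X$ be germs of Lie 2-algebroids, and fix coordinates $x,\xi,\eta$ on $X$ centred at $o$. A \textbf{homotopy} is a morphism $H\colon Y\times T[1]\R\to X$, defined near $\{o\}\times[0,1]$, whose restriction to $\{o\}\times T[1]\R$ is constant. Write
\[ H^*y=u_t^*y+dt\cdot\theta_t(y) \]
for each function $y$ on $X$. Then the $u_t\colon Y\to X$ are morphisms, and $H$ is a homotopy from $u_0$ to $u_1$, written $u_0\sim u_1$. The functions $v_t=\theta_t(\xi)$ have degree $0$ and vanish at $o$, and the functions $\kappa_t=\theta_t(\eta)$ have degree $1$. The pair $(v_t,\kappa_t)$ is the \textbf{generator} of $H$. Homotopy is an equivalence relation and is compatible with composition.

\begin{lem}\label{lem:homotopy}
Given a morphism $u_0\colon Y\to X$ and any smooth family $(v_t,\kappa_t)$ as above, there is a unique homotopy that starts at $u_0$ and has this generator. Its base map solves $\dot x=\rho(x)v_t$. The linear parts of $u_1$ and $u_0$ at $o$ differ by $dh+hd$, where $d$ denotes the differentials of the tangent complexes and $h$ is the integral over $[0,1]$ of the linear part of $(v_t,\kappa_t)$.
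\end{lem}

\begin{proof}
Set $\Delta=(Q_Y+dt\,\da_t)H^*-H^*Q_X$. For a coordinate $y$, the $dt$-component of $\Delta y$ vanishes if and only if
\begin{equation}\label{eq:ode}
\da_t(u_t^*y)=Q_Y\theta_t(y)+\theta_t(Q_Xy).
\end{equation}
For $y=x$ this is $\dot x=\rho(x)v_t$, which is solvable on $[0,1]$ near $o$ since $v_t(o)=0$. For $y=\xi$, and then for $y=\eta$, it is an inhomogeneous linear differential equation in the fibres of a vector bundle. So \eqref{eq:ode} has a unique solution. The $dt$-component of the identity $(Q_Y+dt\,\da_t)\Delta y=-\Delta Q_Xy$ is then a homogeneous linear differential equation for the functions $\Delta y$. These vanish at $t=0$, and hence for all $t$. The last claim is the linear part of \eqref{eq:ode} at $o$.
\end{proof}

In particular, a morphism homotopic to a weak equivalence is a weak equivalence. The factors in Lemma \ref{lem:minimal} are contracted by the homotopy $y\mapsto ty$. Each germ is hence homotopy equivalent to a minimal one, and consequently each weak equivalence has a homotopy inverse.

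\begin{df}
A \textbf{diagram} $\fc$ is a pair of morphisms of germs $f\colon A\to X$ and $g\colon B\to X$, where $A\to M_A$ and $B\to M_B$ are Lie algebroids and $X$ is a Lie 2-algebroid over $N$. It is \textbf{admissible} if $f_0$ and $g_0$ are transverse to the anchor of $X$, and \textbf{minimal} if $A$, $B$ and $X$ are minimal. A diagram $\fc'$ is \textbf{equivalent} to $\fc$ if there are weak equivalences $\alpha\colon A'\to A$, $\beta\colon B'\to B$ and $\psi\colon X'\to X$ with $\psi f'\sim f\alpha$ and $\psi g'\sim g\beta$.
\end{df}

By the considerations above, this is an equivalence relation and each class contains a minimal diagram. For minimal diagrams, $\alpha$, $\beta$ and $\psi$ are isomorphisms. Admissibility means that $f$ and $g$ are surjective on the cokernels of the anchors, so it depends only on the class. Total diagrams are admissible.

\section{The comma double Lie algebroid of a transverse diagram}\label{sec:comma}

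This section works over an arbitrary manifold $M$. Let $A$ and $B$ be Lie algebroids and $X$ a Lie 2-algebroid over $M$, and let $f\colon A\to X$ and $g\colon B\to X$ be morphisms over $\id_M$. They are \textbf{transverse} at $m$ if
\[ f(A_m)+g(B_m)+\da(X_{2,m})=X_{1,m}. \]

\begin{thm}\label{thm:comma}
\begin{enumerate}
\item If $f$ and $g$ are transverse at each point, there is a double Lie algebroid $D$ with sides $A$ and $B$ and with core
\[ C=\{(u,v,e)\in A\oplus B\oplus X_2\mid fu+gv=\da e\}. \]
It comes with a morphism $\pi\colon\Tot D\to X$ that satisfies $\pi i_A=f$ and $\pi i_B=g$ and is a weak equivalence at each point.
\item Let $D'$ be a double Lie algebroid with sides $A',B'$, over any base. Composition with $\pi$ and restriction to the sides identify the morphisms $D'\to D$ with the triples of morphisms
\[ \alpha\colon A'\to A,\qquad \beta\colon B'\to B,\qquad \psi\colon\Tot D'\to X \]
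such that $\psi i_{A'}=f\alpha$ and $\psi i_{B'}=g\beta$.
\item Conversely, let $D'$ have the sides $A$ and $B$, and let $\psi\colon \Tot D'\to X$ satisfy $\psi i_A=f$ and $\psi i_B=g$. If $\psi$ is a weak equivalence at $m$, then $f$ and $g$ are transverse near $m$, and $(\id_A,\id_B,\psi)$ defines an isomorphism $D'\to D$ near $m$.
\end{enumerate}
\end{thm}

The double Lie algebroid $D$ is the \textbf{comma double Lie algebroid} of $f$ and $g$. By (3), every double Lie algebroid is globally the comma double Lie algebroid of its total diagram.

\begin{proof}
Because of the universal property (2), solutions over open subsets of $M$ glue uniquely. So assume that $X$, $A$ and $B$ have global coordinates $(x,\xi,\eta)$, $(x,a)$ and $(x,b)$.

(1) Give $a$ the bidegree $(1,0)$ and $b$ the bidegree $(0,1)$. Introduce generators of bidegree $(1,1)$: one $u$ for each $a$, one $v$ for each $b$, and one $e$ for each $\eta$. Set $F_0=C^\infty(M)[a,b]$ and $F=F_0[u,v,e]$. Define an algebra morphism $\pi^*$ from the functions on $X$ to $F$ by
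\[ \pi^*x=x,\qquad \pi^*\xi=f^*\xi+g^*\xi,\qquad \pi^*\eta=f^*\eta+e+g^*\eta. \]
Its parts of bidegree $(\bullet,0)$ and $(0,\bullet)$ are $f^*$ and $g^*$. Define derivations $Q_1,Q_2$ of $F$ by $Q_1=Q_A$ on $x,a$, by $Q_2=Q_B$ on $x,b$, and by
\begin{align*}
Q_1b&=v,& Q_1v&=0,& Q_1u&=-Q_2Q_Aa,& Q_1e&=(\pi^*Q_X\eta)^{2,1}-Q_2f^*\eta,\\
Q_2a&=u,& Q_2u&=0,& Q_2v&=-Q_1Q_Bb,& Q_2e&=(\pi^*Q_X\eta)^{1,2}-Q_1g^*\eta.
\end{align*}
Set $Q=Q_1+Q_2$ and $\Delta=Q\pi^*-\pi^*Q_X$. This is a derivation along $\pi^*$, and
\begin{equation}\label{eq:defect}
Q^2\pi^*=Q\Delta+\Delta Q_X.
\end{equation}
Since $f$ and $g$ are morphisms, the values of $\Delta$ have no components of bidegree $(\bullet,0)$ or $(0,\bullet)$. Hence $\Delta x=0$, the definition of $Q_ie$ gives $\Delta\eta=0$, and $\Delta\xi$ has bidegree $(1,1)$:
\[ \Delta\xi=fu+gv-\da e+(\text{terms bilinear in }a,b). \]
Let $I$ be the ideal generated by the functions $\Delta\xi$. It is bihomogeneous and contains the image of $\Delta$. By transversality, $F/I$ is the algebra of functions on a bigraded manifold with sides $A,B$ and with core $C$.

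It remains to show that $Q$ descends to $F/I$ and squares to zero there. The definitions give $Q^2a=Q^2b=0$, and \eqref{eq:defect} gives $Q^2x=\Delta Q_Xx\in I$. So $Q^2F_0\subseteq I$. As $\pi^*\xi\in F_0$, \eqref{eq:defect} yields $Q\Delta\xi\in I$. Therefore $Q_1$ and $Q_2$ descend to $F/I$. There, $Q_1^2$, $Q_2^2$ and $Q_1Q_2+Q_2Q_1$ vanish on $F_0$, since they are the bihomogeneous components of $Q^2$. Since $Q_1a\in F_0$,
\[ Q_2^2u=0,\qquad (Q_1Q_2+Q_2Q_1)u=-Q_2^2Q_1a=0,\qquad Q_1^2u=-Q_1Q_2Q_1a=Q_2Q_1^2a=0. \]
In the same manner $Q^2v=0$. Finally $Q^2\pi^*\eta=0$ in $F/I$ by \eqref{eq:defect}, and $\pi^*\eta-e\in F_0$. Hence $Q^2e=0$.

So $F/I$ defines a double Lie algebroid $D$, and $\pi$ is a morphism because $\Delta$ vanishes modulo $I$. The map of tangent complexes induced by $\pi$ is the identity on $TM$. The cone of its remaining part is
\begin{equation}\label{eq:cone}
0\to C\to A\oplus B\oplus X_2\to X_1\to0,
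\end{equation}
which is exact.

(2) A morphism $\chi$ that induces $(\alpha,\beta,\psi)$ must satisfy
\begin{gather*}
\chi^*x=\psi^*x,\qquad \chi^*a=\alpha^*a,\qquad\chi^*b=\beta^*b,\\
\chi^*u=Q_2\alpha^*a,\qquad\chi^*v=Q_1\beta^*b,\qquad \chi^*e=(\psi^*\eta)^{1,1}.
\end{gather*}
Conversely, define $\chi^*$ on $F$ by these formulas. Then $\chi^*\pi^*=\psi^*$. The definitions show that $\chi^*$ commutes with $Q_1$ and $Q_2$ on $x,a,b$, hence on $F_0$, and then on $u$ and $v$. Since $\psi$ is a morphism,
\[ \chi^*\Delta=(\chi^*Q-Q\chi^*)\pi^*. \]
Evaluating on $\xi$ gives $\chi^*I=0$, and evaluating on $\eta$ gives $\chi^*Qe=Q\chi^*e$. So $\chi$ is a morphism $D'\to D$.

(3) The hypothesis says that \eqref{eq:cone}, with the core of $D'$ in place of $C$, is exact at $m$. Hence $f$ and $g$ are transverse near $m$. The morphism given by (2) is the identity on the sides, and is bijective on the cores near $m$.
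\end{proof}

\begin{ex}
Let $\phi\colon C\to A$ be a morphism of Lie algebroids over $M$, and let $R=TC\oplus_{TM}A$ be its comma double Lie algebroid in the sense of \cite{JoMa21}. In the splitting defined by an $A$-connection $\nabla$ on $C$, the mixed bracket of $\Tot R$ is
\[ [(c,0),(0,a)]=(-\nabla_ac,\,[\phi c,a]+\phi\nabla_ac). \]
So $(c,a)\mapsto\phi c+a$ defines a morphism $\Tot R\to A$. It is a weak equivalence since the core maps isomorphically onto its kernel. By (3), $R$ is the comma double Lie algebroid of $\phi$ and $\id_A$.
\end{ex}

\section{Classification of germs of double Lie algebroids}\label{sec:class}

This section constructs the model $D(\fc)$ and proves Theorem \ref{intro1}. Fix a minimal admissible diagram $\fc$ given by $f\colon A\to X$ and $g\colon B\to X$, and fix coordinates on $X$. The base maps $f_0$ and $g_0$ are submersions. Write $\fa$, $\fb$ and $\fh$ for the fibres of $A$, $B$ and $X_1$ at $o$. The first component $v_t$ of a generator is seen as a map with values in $\fh$.

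\subsection{Presentations of a diagram}

\begin{df}
A \textbf{presentation} of $\fc$ consists of a germ of a manifold $P$, submersions $p_A\colon P\to M_A$ and $p_B\colon P\to M_B$, and a homotopy from $g\circ\pr\colon p_B^!B\to X$ to a morphism $g'$ whose base map is $s:=f_0p_A$. It is \textbf{transverse} if the morphisms
\begin{equation}\label{eq:pres}
p_A^!A\longrightarrow s^!X\longleftarrow p_B^!B
\end{equation}
over $\id_P$, induced by $f\circ\pr$ and $g'$, are transverse at $o$. The germ of their comma double Lie algebroid is then written $D(P)$.
\end{df}

\begin{prop}\label{prop:pres}
The total diagram of a germ $D$ is equivalent to $\fc$ if and only if $D\simeq D(P)$ for a transverse presentation $P$ of $\fc$.
\end{prop}

\begin{proof}
For $D(P)$, an equivalence is given by the projections to $A$ and $B$ and by $\pr\circ\,\pi\colon\Tot D(P)\to X$.

Conversely, let $D$ have the sides $A',B'$ and the base $P$, and let $(\alpha,\beta,\psi)$ be an equivalence from its total diagram to $\fc$. Take a homotopy from $\psi i_{A'}$ to $f\alpha$. Its generator consists of functions on $A'$, which are also functions on $\Tot D$. By Lemma \ref{lem:homotopy}, it generates a homotopy that starts at $\psi$ and restricts to the given one on $A'$. So without loss of generality $\psi i_{A'}=f\alpha$.

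Set $p_A=\alpha_0$ and $p_B=\beta_0$. Then $A'\simeq p_A^!A$ and $B'\simeq p_B^!B$. The morphism $g'=\psi i_{B'}$ is homotopic to $g\beta$ and has the base map $\psi_0=f_0p_A$. This defines a presentation. Since $\psi$ induces a weak equivalence $\Tot D\to s^!X$ over $\id_P$, Theorem \ref{thm:comma}(3) shows that it is transverse and that $D\simeq D(P)$.
\end{proof}

Transversality is a linear condition. Set $\bar\fh=\fh/(f\fa+g\fb)$ and
\[ \mathcal H=\bigl(T_oM_A\times_{T_oN}T_oM_B\bigr)\oplus\bar\fh. \]
Consider a presentation with generator $(v_t,\kappa_t)$, and set $\ell=\int_0^1d_ov_t\,dt\colon T_oP\to\fh$. Since $X$ is minimal, Lemma \ref{lem:homotopy} gives $df_0\,dp_A=ds=dg_0\,dp_B$ at $o$. So
\[ \tau\colon T_oP\to\mathcal H,\qquad \tau(\zeta)=\bigl(dp_A\zeta,\,dp_B\zeta,\,[\ell\zeta]\bigr) \]
is well defined.

\begin{lem}\label{lem:tau}
The presentation is transverse if and only if $\tau$ is surjective. In that case the image at $o$ of the anchor of the core of $D(P)$ is $\ker\tau$.
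\end{lem}

\begin{proof}
At $o$, the map $\da$ of $s^!X$ vanishes. By Lemma \ref{lem:homotopy}, the linear parts of \eqref{eq:pres} are
\begin{align*}
\ker dp_A\oplus\fa&\to\ker ds\oplus\fh,&(\zeta,a)&\mapsto(\zeta,fa),\\
\ker dp_B\oplus\fb&\to\ker ds\oplus\fh,&(\zeta,b)&\mapsto(\zeta,gb+\ell\zeta).
\end{align*}
The map $dp_A$ identifies $\ker ds/\ker dp_A$ with $\ker df_0$. So the two images span if and only if
\[ \ker dp_B\to\ker df_0\oplus\bar\fh,\qquad\zeta\mapsto(dp_A\zeta,[\ell\zeta]) \]
is surjective. As $dp_B$ is surjective, this is equivalent to the surjectivity of $\tau$. By the description of the core in Theorem \ref{thm:comma}, a vector $\zeta$ is the anchor of a core element if and only if $\zeta\in\ker dp_A\cap\ker dp_B$ and $\ell\zeta\in f\fa+g\fb$.
\end{proof}

\subsection{The model and its uniqueness}

Choose a complement $W$ of $f\fa+g\fb$ in $\fh$. For small $w\in W$ and $x\in N$, let $\exp_x(w)$ be the value at time $1$ of the solution of $\dot x=\rho(x)w$ that starts at $x$. Set
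\[ P_\fc=\{(\mu,w,\nu)\in M_A\times W\times M_B\mid \exp_{g_0(\nu)}(w)=f_0(\mu)\}. \]
Since $\rho$ vanishes at $o$, the linearisation of this equation at $(o,0,o)$ is $dg_0\,\dot\nu=df_0\,\dot\mu$. Hence $P_\fc$ is a germ of a manifold, and its projections $p_A$ and $p_B$ are submersions. The homotopy with generator $(v_t,\kappa_t)=(w,0)$ makes it a presentation of $\fc$, for which $\tau$ is an isomorphism. Define
\[ D(\fc):=D(P_\fc). \]
By Lemma \ref{lem:tau}, the anchor of its core vanishes at $o$.

The next proposition is the main step. It shows in particular that $D(\fc)$ does not depend on $W$ or on the coordinates, up to isomorphism.

\begin{prop}\label{prop:unique}
$D(P)_{\min}\simeq D(\fc)$ for each transverse presentation $P$ of $\fc$.
\end{prop}

\begin{proof}
The proof places $P$ and $P_\fc$ in one larger presentation, at two points of the same orbit of the core.

Let $(v_t,\kappa_t)$ be the generator of $P$. The functions $\kappa_t$ are defined on the graded submanifold $p_B^!B$ of $T[1]P\times B$. Extend them to $T[1]P\times B$, smoothly in $t$. Let $\tilde P$ be the set of
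\[ (\lambda,z,\mu,w,\nu)\in\R\times P\times M_A\times W\times M_B \]
such that the solution of
\[ \dot x=\rho(x)\bigl(\lambda v_t(z)+w\bigr),\qquad x(0)=g_0(\nu) \]
satisfies $x(1)=f_0(\mu)$. Consider it near the points $o_\lambda=(\lambda,o,o,0,o)$, $\lambda\in[0,1]$. At each $o_\lambda$ the linearised equation is again $dg_0\,\dot\nu=df_0\,\dot\mu$. So $\tilde P$ is a manifold, and its projections $\tilde p_A$ and $\tilde p_B$ to $M_A$ and $M_B$ are submersions.

Pull $\kappa_t$ back along the projection $\tilde p_B^!B\to T[1]P\times B$. The pair
\[ \bigl(\lambda v_t(z)+w,\ \lambda\kappa_t\bigr) \]
generates a homotopy that starts at $g\circ\pr$. Its first component vanishes at all $o_\lambda$, so the homotopy is defined near the whole segment. It makes the germ of $\tilde P$ at each $o_\lambda$ a presentation of $\fc$, with
\[ \tilde\tau(\dot\lambda,\dot z,\dot\mu,\dot w,\dot\nu)=\bigl(\dot\mu,\dot\nu,[\lambda\ell\dot z+\dot w]\bigr). \]
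This map is surjective and vanishes on $\da_\lambda$. By Lemma \ref{lem:tau} and Theorem \ref{thm:comma}, the comma double Lie algebroid $\tilde D$ is defined near the segment. Along the segment the anchor of its core has constant rank, and its image contains $\da_\lambda$. Hence there is a section $c$ of the core with $\rho_C(c)=\da_\lambda$ on the segment. By Lemma \ref{lem:core}(3), the germs of $\tilde D$ at $o_0$ and at $o_1$ are isomorphic.

Consider now the embeddings
\begin{align*}
j_1\colon P&\to\tilde P,& z&\mapsto(1,z,p_A(z),0,p_B(z)),\\
j_0\colon P_\fc&\to\tilde P,& (\mu,w,\nu)&\mapsto(0,o,\mu,w,\nu).
\end{align*}
They intertwine the projections to $M_A$ and $M_B$, and the generator of $\tilde P$ restricts to those of $P$ and $P_\fc$. By the uniqueness in Lemma \ref{lem:homotopy}, the same holds for the homotopies. The maps $\tilde\tau\circ dj_1$ and $\tilde\tau\circ dj_0$ are the maps $\tau$ of $P$ and $P_\fc$, so they are surjective. Both embeddings are hence transverse to $\ker\tilde\tau$, which is the image of the anchor of the core.

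By Theorem \ref{thm:comma}(2), morphisms to $D(P)$ are the same as morphisms to $\tilde D$ whose base map takes values in $j_1(P)$. That is, $D(P)\simeq\tilde D|_{j_1(P)}$, and likewise $D(\fc)\simeq\tilde D|_{j_0(P_\fc)}$. A slice in $j_1(P)$ is a slice of $\tilde D$ at $o_1$, and $j_0(P_\fc)$ is a slice of $\tilde D$ at $o_0$. Lemma \ref{lem:core}(2) completes the proof.
\end{proof}

\begin{thm}\label{thm:class}
The map that sends a germ $D$ to the rank of $\rho_C$ at $o$ and the class of its total diagram is a bijection
\[ \frac{\{\text{germs of double Lie algebroids}\}}{\text{isomorphism}}\longrightarrow \mathbb Z_{\geq0}\times\frac{\{\text{admissible diagrams}\}}{\text{equivalence}}. \]
Its inverse sends $(k,[\fc])$, with $\fc$ minimal, to $D(\fc)\times TT\R^k$. The base of this double Lie algebroid has the dimension
\[ k+\dim M_A+\dim M_B-\dim N+\dim\fh/(f\fa+g\fb). \]
\end{thm}

\begin{proof}
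By Proposition \ref{prop:pres} and Example \ref{ex:TT}, the invariants of $D(\fc)\times TT\R^k$ are $k$ and $[\fc]$. Let $D$ be any germ with these invariants. By Proposition \ref{prop:pres}, $D\simeq D(P)$ for a transverse presentation of $\fc$. Lemma \ref{lem:core} and Proposition \ref{prop:unique} then yield
\[ D\simeq D_{\min}\times TT\R^k\simeq D(\fc)\times TT\R^k. \]
The base of $D(\fc)$ has the dimension of $\mathcal H$.
\end{proof}

\begin{rem}
On an open and dense subset of $M$, the maps $\rho_A$, $\rho_B$, $\rho_A+\rho_B$ and $(\da_A,\da_B)$ have locally constant ranks. At a point of this subset, the differentials of the minimal diagram vanish identically. There $D$ is hence built from two smooth families of Lie algebras, each with a family of morphisms to one family of skeletal Lie 2-algebras.
\end{rem}

\section{Classification of germs of Lie bialgebroids}\label{sec:bialg}

This section proves Theorem \ref{intro2}. By \cite{LiWeXu97}, a Lie bialgebroid is the same as a \textbf{Manin triple} $(E,L_1,L_2)$, that is, a Courant algebroid $E\to M$ with two Dirac structures such that $E=L_1\oplus L_2$.

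\subsection{Courant algebroids and Dirac pairs}

The Dorfman bracket is written $\br{\cdot}{\cdot}$, and $\rho^*\colon T^*M\to E$ is the dual of the anchor. A time-dependent section $\sigma_t$ has a flow by automorphisms $\Phi_t$ of $E$. It covers the flow of $\rho(\sigma_t)$ and satisfies $\da_t(\Phi_te)=-\br{\sigma_t}{\Phi_te}$ on sections. It preserves each Dirac structure that contains $\sigma_t$. A closed $2$-form $\omega$ acts on $E$ by $e^\omega(e)=e+\rho^*\iota_{\rho e}\omega$, and the flow of $\rho^*\beta$ is $e^{t\,d\beta}$.

Courant algebroids and Dirac structures pull back functorially along maps that are transverse to their anchors \cite[\S2]{LiMe09}. For a projection $M\times\R^n\to M$, the pullbacks are $E\times\TT\R^n$ and $L\times T\R^n$. For a submanifold $S$, the pullback is
\[ E|_S:=\rho^{-1}(TS)/\rho^*(TS^\circ), \]
and $L|_S$ is the image of $L\cap\rho^{-1}(TS)$. If $\rho(\sigma)$ is tangent to $S$, then $\sigma$ induces a section of $E|_S$, and the flow of this section is the restriction of the flow of $\sigma$. The next lemma is known \cite{BBLM20}.

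\begin{lem}\label{lem:courant}
Let $x$ be a function vanishing at $o$, and $\sigma$ a section with $\langle\sigma,\sigma\rangle=0$ and $\rho(\sigma)x=1$. Then $E\simeq E|_{\{x=0\}}\times\TT\R$ near $o$, with $\sigma=\da_x$. Each Dirac structure that contains $\sigma$ is the pullback of its restriction to $\{x=0\}$.
\end{lem}

\begin{proof}
The sections $\sigma$ and $\rho^*dx$ span a hyperbolic plane, and the flow of $\sigma$ preserves both of them. It hence trivialises the orthogonal complement of the plane in the direction of $x$. The invariant sections of this complement commute with $\sigma$ and $\rho^*dx$, and are closed under the bracket. Their anchors annihilate $x$ and commute with $\rho(\sigma)$. This gives the product. A Dirac structure that contains $\sigma$ is orthogonal to $\sigma$ and invariant under its flow.
\end{proof}

Any section with $\rho(\sigma)x=1$ becomes isotropic after subtraction of $\frac12\langle\sigma,\sigma\rangle\rho^*dx$. So each germ $E$ is isomorphic to $r^!E_0$, for a submersion $r\colon M\to N$ and a germ $E_0$ whose anchor vanishes at $o$. This \textbf{transverse Courant algebroid} $E_0$ is isomorphic to the restriction of $E$ to any submanifold complementary to $\rho(E_o)$. Its isomorphism class is unchanged under pullbacks of $E$.

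\begin{df}
A \textbf{Dirac pair} $\cP=(E,L_1,L_2)$ is a germ of a Courant algebroid with two arbitrary Dirac structures. A map to its base is \textbf{admissible} if it is transverse to the anchors of $L_1$ and $L_2$. \textbf{Morita equivalence} is the equivalence relation generated by isomorphisms and by pullbacks along admissible maps.
\end{df}

A Dirac pair is \textbf{weakly transverse} if $L_1+L_2+\rho^*T^*M=E$, or equivalently if $L_1\cap L_2\cap\ker\rho=0$. This condition appears in \cite[\S7]{BBLM20}. The \textbf{core}
\[ \{(l_1,l_2,\mu)\in L_1\oplus L_2\oplus T^*M\mid l_1-l_2=\rho^*\mu\} \]
is then a vector bundle. Let $U\subseteq T_oM$ be its image at $o$ under $(l_1,l_2,\mu)\mapsto\rho l_1=\rho l_2$. Weak transversality and $U$ are unchanged if $L_2$ is replaced by $e^\omega L_2$. For a Manin triple, $U$ is the tangent space to the symplectic leaf of the Poisson structure on $M$.

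A weakly transverse pair is \textbf{minimal} if $U=0$. Then $L_1\cap L_2\subseteq\ker\rho$ at $o$, and so $L_1\cap L_2=0$. The minimal pairs are therefore the Manin triples whose Poisson structure vanishes at $o$.

\begin{lem}\label{lem:restrict}
Let $S\subseteq M$ be an admissible submanifold. Then $\cP|_S$ is weakly transverse if and only if $\cP$ is weakly transverse and $T_oS+U=T_oM$. In that case $U(\cP|_S)=U\cap T_oS$.
\end{lem}

\begin{proof}
Work at $o$. Weak transversality of $\cP|_S$ means:
\begin{itemize}
\item[$(*)$] each $e$ with $\rho e\in TS$ can be written $l_1-l_2+\rho^*\mu$ with $l_i\in L_i$ and $\rho l_i\in TS$.
\end{itemize}
Assume $(*)$. Since $E=L_1+\rho^{-1}(TS)$, the pair $\cP$ is weakly transverse. Given $\zeta\in TM$, choose $k_i\in L_i$ with $\rho k_i\equiv\zeta$ modulo $TS$, and apply $(*)$ to $e=k_1-k_2$. Then $(k_1-l_1,k_2-l_2,\mu)$ lies in the core, and its anchor is $\zeta$ modulo $TS$.

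Conversely, write $e\in\rho^{-1}(TS)$ as $l_1-l_2+\rho^*\mu$. Then $\rho l_1\equiv\rho l_2$ modulo $TS$. Subtracting an element of the core makes both of them tangent to $S$. The formula for $U(\cP|_S)$ follows from the definitions.
\end{proof}

\begin{lem}\label{lem:slices}
Let $\cP$ be weakly transverse. Its restrictions to any two submanifolds complementary to $U$ are isomorphic minimal Manin triples. Their isomorphism class is written $\cP_{\min}$.
\end{lem}

\begin{proof}
These restrictions are minimal by Lemma \ref{lem:restrict}.

First let $\cP$ be minimal and let $\omega$ be closed. Then $\cP$ is isomorphic to $(E,L_1,e^\omega L_2)$. Indeed, write $\omega=d\beta$ with $\beta(o)=0$. All pairs $(E,L_1,e^{t\omega}L_2)$ are minimal, hence transverse. So $\rho^*\beta=\sigma_t+\sigma'_t$ with $\sigma_t\in\Gamma(L_1)$ and $\sigma'_t\in\Gamma(e^{t\omega}L_2)$, both vanishing at $o$. The flow $\Psi_t$ of $\sigma_t$ fixes $o$ and preserves $L_1$. The family $e^{-t\omega}\Psi_t$ is the flow of $-e^{-t\omega}\sigma'_t\in\Gamma(L_2)$, so $\Psi_tL_2=e^{t\omega}L_2$.

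Now let $\cP$ be weakly transverse and let $S$ be complementary to $U\neq0$. Choose a function $x$ vanishing on $S$ and a section $(l_1,l_2,\mu)$ of the core with $\rho(l_1)x=1$. Take coordinates in which $\rho(l_1)=\da_x$. The equality $0=\langle\rho^*\mu,\rho^*\mu\rangle=-2\langle l_1,l_2\rangle$ gives $\mu(\da_x)=\langle l_1-l_2,l_1\rangle=0$. Let $\beta$ be the $1$-form that vanishes along $\{x=0\}$ and has the Lie derivative $\mu$ along $\da_x$. Then $\iota_{\da_x}d\beta=\mu$, so $e^{d\beta}l_2=l_1$, and $d\beta$ pulls back to zero on $\{x=0\}$. By Lemma \ref{lem:courant} with $\sigma=l_1$, the pair $(E,L_1,e^{d\beta}L_2)$ is the pullback of $\cP|_{\{x=0\}}$. Induction yields a closed form $\omega$, a submersion $r\colon M\to S$ and an isomorphism
\[ (E,L_1,e^\omega L_2)\simeq r^!(\cP|_S). \]
Here $\ker d_or\subseteq U$, and the dimensions agree. If $S'$ is also complementary to $U$, then $r|_{S'}$ is hence a diffeomorphism of germs. So $\cP|_S$ is isomorphic to $\cP|_{S'}$ with its second Dirac structure transformed by a closed form. The first part of the proof removes this form.
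\end{proof}

\subsection{Each Morita class contains a unique minimal Manin triple}

Let $\cP$ be any Dirac pair and $e=(e_1,\ldots,e_n)$ a tuple of sections of $E$. Let $\Phi$ be the time one flow of the section $\sigma=\sum_iw^ie_i$ of $E\times\TT\R^n$. It is defined near $(o,0)$, since $\sigma$ vanishes on $M\times\{0\}$. Set
\[ \cP^e=\bigl(E\times\TT\R^n,\ L_1\times T\R^n,\ \Phi(L_2\times T\R^n)\bigr). \]
The submanifold $M\times\{0\}$ is admissible and the restriction of $\cP^e$ to it is $\cP$. So $\cP^e$ is Morita equivalent to $\cP$. At $(o,0)$, the Leibniz rule gives
\[ \br{\sigma}{\varepsilon}=\sum_i\bigl(\langle e_i,\varepsilon\rangle\,dw^i-(\rho(\varepsilon)w^i)\,e_i\bigr) \]
for each section $\varepsilon$. Hence on the fibre at that point, modulo $T^*\R^n$,
\begin{equation}\label{eq:Phi}
\Phi(\da_{w^i})\equiv\da_{w^i}+e_i(o),\qquad \Phi(\varepsilon)\equiv\varepsilon\quad\text{for }\varepsilon\in E_o.
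\end{equation}
In particular, $\cP^e$ is weakly transverse if the $e_i(o)$ span $E_o$.

\begin{prop}\label{prop:morita}
Each Morita class of Dirac pairs contains exactly one isomorphism class of minimal Manin triples.
\end{prop}

\begin{proof}
Choose $e$ such that $\cP^e$ is weakly transverse, and set $\red\cP=(\cP^e)_{\min}$. This minimal Manin triple is Morita equivalent to $\cP$. By Lemmas \ref{lem:restrict} and \ref{lem:slices}, the following holds for each pair $\mathcal Q$ and each admissible submanifold $S$:
\begin{itemize}
\item[$(**)$] if $\mathcal Q|_S$ is weakly transverse, then so is $\mathcal Q$, and $\mathcal Q_{\min}\simeq(\mathcal Q|_S)_{\min}$.
\end{itemize}
Given two choices $e$ and $e'$, the pair $\cP^{(e,e')}$ restricts to $\cP^e$ on $\{w'=0\}$ and to $\cP^{e'}$ on $\{w=0\}$. By $(**)$, $\red\cP$ does not depend on the choice. If $\cP$ is minimal, the empty tuple shows that $\red\cP=\cP$.

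It remains to prove that $\red$ is a Morita invariant. Let $S\subseteq M$ be admissible. Choose sections $e_i$ of $E$ whose anchors are tangent to $S$, such that the induced sections $\bar e_i$ span $E|_S$ at $o$. Then $\Phi$ preserves the submanifold $S\times\R^n$, which is therefore admissible for $\cP^e$, and
\[ \cP^e|_{S\times\R^n}=(\cP|_S)^{\bar e}. \]
By $(**)$, $\red\cP\simeq\red(\cP|_S)$. For a general admissible map $\phi\colon M'\to M$, pull $\cP$ back to $M'\times M$. The graph of $\phi$ and $\{o\}\times M$ are admissible submanifolds, and the restrictions to them are $\phi^!\cP$ and $\cP$. Hence $\red(\phi^!\cP)\simeq\red\cP$.
\end{proof}

\subsection{Separation of the two Dirac structures}

Fix a germ $E_0$ over $N$ whose anchor vanishes at $o$. A \textbf{Dirac germ over $E_0$} is a triple $(M,r,L)$, with $r\colon M\to N$ a germ of a submersion and $L\subseteq r^!E_0$ a Dirac structure. \textbf{Morita equivalence over $E_0$} is generated by
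\[ (M,r,L)\sim(M',r\phi,\phi^!L) \]
for $\phi\colon M'\to M$ transverse to the anchor of $L$. Note that $r\phi$ is a submersion, since $\rho(L_o)\subseteq\ker d_or$. The set of classes is written $\Dir(E_0)$, and the group $\Aut(E_0)$ of automorphisms of the germ acts on it. Restriction to a submanifold complementary to $\rho(L_o)$ shows that each class contains a Dirac structure $\Lambda\subseteq E_0\times\TT V$ whose anchor vanishes at the base point.

\begin{lem}\label{lem:aut}
For each automorphism $\Psi$ of the germ $E_0\times\TT\R^n$ there is a $\psi\in\Aut(E_0)$ such that $[\Psi L]=\psi[L]$ in $\Dir(E_0)$ for all Dirac structures $L$. If $\Psi$ restricts to the identity over $N\times\{0\}$, then $[\Psi L]=[L]$.
\end{lem}

\begin{proof}
Begin with the second claim. Let $\tilde L$ be the pullback of $L$ along
\[ N\times\R^n\times\R^n\to N\times\R^n,\qquad(x,y,y')\mapsto(x,y+y'). \]
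Let $\tilde\Psi=\Psi\times\id$ act through the variables $(x,y)$. The submanifolds $\{y'=0\}$ and $\{y=0\}$ are preserved by $\tilde\Psi$ and are transverse to the anchor of $\tilde L$. On both, $\tilde L$ restricts to $L$. The automorphism $\tilde\Psi$ restricts to $\Psi$ on the first and to the identity on the second. So $[\Psi L]=[\tilde\Psi\tilde L]=[L]$.

In general, the image of $N\times\{0\}$ under the base map of $\Psi$ is complementary to the image $\R^n$ of the anchor. It is hence the graph of a map $N\to\R^n$. Translation by this map is a diffeomorphism over $N$ and does not change classes. So without loss of generality $\Psi$ preserves $N\times\{0\}$, where it induces an automorphism $\psi$ of $E_0$. Now apply the second claim to $(\psi\times\id)^{-1}\Psi$.
\end{proof}

Two Dirac germs $(M_i,r_i,L_i)$ over $E_0$ define the Dirac pair
\begin{equation}\label{eq:fibre}
\bigl(r^!E_0,\ \pr_1^!L_1,\ \pr_2^!L_2\bigr)\qquad\text{over}\qquad r\colon M_1\times_NM_2\to N.
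\end{equation}

\begin{prop}\label{prop:separate}
The construction \eqref{eq:fibre} induces a bijection from
\[ \bigl(\Dir(E_0)\times\Dir(E_0)\bigr)/\Aut(E_0) \]
to the set of Morita classes of Dirac pairs with transverse Courant algebroid $E_0$.
\end{prop}

\begin{proof}
A map $\phi$ to $M_1\times_NM_2$ is admissible if and only if $\pr_i\circ\,\phi$ is transverse to the anchor of $L_i$ for $i=1,2$. So pulling back one of the two Dirac germs changes \eqref{eq:fibre} by an admissible pullback. An automorphism of $E_0$ changes it by an isomorphism. The map is hence well defined.

Conversely, let $(E,L_1,L_2)$ be a Dirac pair over $M$, and choose an isomorphism $E\simeq r^!E_0$. This gives two classes $[M,r,L_1]$ and $[M,r,L_2]$. By Lemma \ref{lem:aut}, another choice changes both by the same element of $\Aut(E_0)$. An admissible pullback, with the pulled back isomorphism, does not change them.

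The two maps are inverse to each other. Indeed, $\pr_i^!L_i$ is equivalent to $L_i$ over $E_0$. In the other direction, the diagonal $M\to M\times_NM$ is admissible, and it pulls \eqref{eq:fibre} back to $(E,L_1,L_2)$.
\end{proof}

\begin{thm}\label{thm:bialg}
Isomorphism classes of germs of Lie bialgebroids with transverse Courant algebroid $E_0$ are in bijection with
\[ \mathbb Z_{\geq0}\times\bigl(\Dir(E_0)\times\Dir(E_0)\bigr)/\Aut(E_0). \]
The germ that corresponds to $(j,[\Lambda_1],[\Lambda_2])$ is the product of \eqref{eq:normalform} with the Lie bialgebroid of the symplectic vector space $\R^{2j}$. Its base has the dimension
\[ 2j+\dim N+\dim V_1+\dim V_2+\dim(\fl_1\cap\fl_2). \]
\end{thm}

\begin{proof}
The local splitting theorem in \cite[\S7]{BBLM20} states that a germ $\cP$ of a Lie bialgebroid is the product of the Lie bialgebroid of its symplectic leaf with its restriction to a complementary submanifold. With Darboux's theorem, $\cP$ is hence classified by the dimension $2j$ of the leaf and by the minimal Manin triple $\cP_{\min}$. Both are arbitrary. Propositions \ref{prop:morita} and \ref{prop:separate} now give the bijection.

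The pair \eqref{eq:normalform} is $\cP^e$, where $\cP$ is the pair \eqref{eq:fibre} defined by $\Lambda_1$ and $\Lambda_2$. So it lies in the right Morita class, and it remains to check that it is minimal. At the base point, $\Lambda_i$ is Lagrangian and has zero anchor, so it equals $\fl_i\oplus V_i^*$. Modulo the image of $\rho^*$, the fibre of $E$ is $\fd\oplus V_1\oplus V_2\oplus\R^n$. By \eqref{eq:Phi}, the images of $L_1$ and $L_2$ in this quotient are
\[ \fl_1\oplus V_2\oplus\R^n\qquad\text{and}\qquad\fl_2\oplus V_1\oplus\operatorname{span}\{\da_{w^i}+e_i(o)\}. \]
Their sum is the whole space, and their intersection is $\fl_1\cap\fl_2$, on which the anchor vanishes. So the pair is weakly transverse with $U=0$. Finally $n=\dim\fd/(\fl_1+\fl_2)=\dim(\fl_1\cap\fl_2)$.
\end{proof}

\section{Linearisation}\label{sec:conn}

This section proves Theorem \ref{intro3}. Since the two sides have been separated, they can be linearised one at a time. Two classical results are used. By Conn's theorem \cite{Conn85}, a germ of a Poisson structure that vanishes at $o$ and has a compact semisimple isotropy algebra is isomorphic to its linear part. By the theorem of Monnier and Zung \cite{MoZu04}, a minimal germ of a Lie algebroid with compact semisimple fibre $\fa$ is isomorphic to the action algebroid $\fa\ltimes V$ of a linear representation.

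\begin{lem}\label{lem:gauge}
Let $\fa$ be compact semisimple and let $f\colon\fa\ltimes V\to\fh$ be a germ of a morphism to a Lie algebra. Let $G_\fh$ be the simply connected group of $\fh$. Then there is a germ $\varphi\colon V\to G_\fh$ with $\varphi(0)=1$ that gauge transforms $f$ into the constant morphism $(y,a)\mapsto f(0,a)$.
\end{lem}

\begin{proof}
The simply connected group $G_\fa$ is compact. Replace $V$ by a small invariant ball. By Lie's second theorem \cite{MaXu00}, $f$ integrates to a groupoid morphism $F\colon G_\fa\ltimes V\to G_\fh$. Then $G_\fa$ acts on the principal bundle $V\times G_\fh$ by $\gamma(y,h)=(\gamma y,F(\gamma,y)h)$. Averaging yields an invariant connection. Let $(y,\varphi(y))$ be the endpoint of the horizontal lift of the ray $t\mapsto ty$ that starts at $(0,1)$. Invariance gives
\[ F(\gamma,y)\varphi(y)=\varphi(\gamma y)F(\gamma,0), \]
and differentiation in $\gamma$ proves the claim.
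\end{proof}

\subsection{Double Lie algebroids}

Let $f\colon\fa\to\fh$ and $g\colon\fb\to\fh$ be morphisms of Lie algebras, and let $K$ be an $\fh$-module. Let $H^\bullet(f,g;K)$ be the cohomology of the complex
\begin{gather*}
C^n(\fh;K)\oplus C^{n-1}(\fa;K)\oplus C^{n-1}(\fb;K),\\
d(\Omega,\alpha,\beta)=(d\Omega,\ f^*\Omega-d\alpha,\ g^*\Omega-d\beta).
\end{gather*}
A \textbf{linear datum} consists of $f$, $g$ and $K$, a class in $H^3(f,g;K)$, an $\fa$-module $V_A$ and a $\fb$-module $V_B$. It is \textbf{of Conn type} if $V_A=0$ or $\fa$ is compact semisimple, and if $V_B=0$ or $\fb$ is compact semisimple.

\begin{thm}\label{thm:conn1}
Consider the germs of double Lie algebroids with $\rho_A(A_o)+\rho_B(B_o)=T_oM$, each side of which is transitive or has a compact semisimple isotropy algebra at $o$. Their isomorphism classes are in bijection with the pairs of an integer $k\geq0$ and an isomorphism class of linear data of Conn type. Each of these germs is real analytic in suitable coordinates.
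\end{thm}

\begin{proof}
In the minimal diagram of such a germ, $N$ is a point. So $X$ is a skeletal Lie 2-algebra, given by a Lie algebra $\fh$, a module $K$ and a cocycle $\Omega\in C^3(\fh;K)$ \cite{BaCr04}. A morphism from a Lie algebroid $Y$ to $X$ is a morphism $f\colon Y\to\fh$ together with a $K$-valued $2$-form $\alpha$ on $Y$ such that $d\alpha=f^*\Omega$. By \eqref{eq:ode}, a homotopy changes $f$ by the gauge transformation generated by $v_t$. If $v_t=0$, it leaves $f$ unchanged and adds $d\int_0^1\kappa_t\,dt$ to $\alpha$.

Consider first diagrams $\fa\to X\leftarrow\fb$ in which all three bases are points. They are given by $f,g,K$ and a $3$-cocycle $(\Omega,\alpha,\beta)$. Homotopies have $v_t=0$ here, and add the coboundaries $d(0,\kappa,\kappa')$. Isomorphisms of $X$ that are the identity on $\fh$ and $K$ add the coboundaries $d(\vartheta,0,0)$. So these diagrams are classified by the isomorphism class of $f,g,K$ together with a class in $H^3(f,g;K)$.

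For a general minimal diagram with $N$ a point, restrict the two morphisms to the fibres $\fa$ and $\fb$ at $o$. Let $V_A=T_oM_A$ and $V_B=T_oM_B$ be the linear isotropy representations. Isomorphisms and homotopies restrict to these fibres, so the resulting linear datum is an invariant of the equivalence class. Each linear datum is the invariant of the diagram
\begin{equation}\label{eq:linear}
\fa\ltimes V_A\to\fa\to X\leftarrow\fb\leftarrow\fb\ltimes V_B.
\end{equation}

It remains to show that a diagram whose datum is of Conn type is equivalent to \eqref{eq:linear}. There is nothing to do for a side with $V_A=0$. Otherwise $\fa$ is compact semisimple, and $A\simeq\fa\ltimes V_A$ by the theorem of Monnier and Zung. Take $\varphi$ as in Lemma \ref{lem:gauge}. The path $\varphi_t(y)=\varphi(ty)$ of gauge transformations has a generator $v_t$ that vanishes at $0$. After the homotopy with generator $(v_t,0)$, the morphism $f$ is constant. Then $\alpha-\alpha|_{y=0}$ is a $2$-cocycle of $\fa$ with values in the $K$-valued functions on an invariant ball. Averaging over $G_\fa$ and $H^2(\fa;\R)=0$ show that it is a coboundary. A homotopy with $v_t=0$ removes it. The side $B$ is treated in the same manner.

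Theorem \ref{thm:class} now gives the bijection. For the diagram \eqref{eq:linear}, $P_\fc=V_A\times W\times V_B$ and the equation \eqref{eq:ode} has polynomial coefficients. Its solution is analytic, and so is the comma double Lie algebroid.
\end{proof}

\subsection{Lie bialgebroids}

Let $\fd$ be a quadratic Lie algebra with two Lagrangian subalgebras $\fl_1$ and $\fl_2$. Write $\cP(\fd,\fl_1,\fl_2)$ for the Lie bialgebroid \eqref{eq:normalform} with $E_0=\fd$ and $V_1=V_2=0$. It is real analytic, and its base has the dimension of $\fl_1\cap\fl_2$.

\begin{thm}\label{thm:conn2}
Let $(E,L_1,L_2)$ be a germ of a Lie bialgebroid with $\rho(E_o)=T_oM$. Assume that each $L_i$ is transitive or has a compact semisimple isotropy algebra at $o$. Let $\fd=\ker\rho/\rho^*T_o^*M$, and let $\fl_i$ and $\fk_i$ be the image and the kernel of the map from the isotropy algebra of $L_i$ to $\fd$. Then the germ is isomorphic to
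\[ \cP(\fd,\fl_1,\fl_2)\times\bigl(\TT\fk_1^*,\Gamma_1,T\fk_1^*\bigr)\times\bigl(\TT\fk_2^*,T\fk_2^*,\Gamma_2\bigr)\times\R^{2j}. \]
Here $\Gamma_i$ is the graph of the linear Poisson structure on $\fk_i^*$, and the last factor is the Lie bialgebroid of a symplectic vector space. In particular $(\fd,\fl_1,\fl_2)$, $\fk_1$, $\fk_2$ and $j$ are a complete set of invariants.
\end{thm}

\begin{proof}
Here $N$ is a point and $E_0=\fd$. Represent the class of $L_i$ by a Dirac structure $\Lambda\subseteq\fd\times\TT V$ whose anchor vanishes at $0$. If $L_i$ is transitive, then $V=0$ and $\Lambda=\fl_i$. Otherwise the fibre $\fa$ of $\Lambda$ at $0$, which is the isotropy algebra of $L_i$, is compact semisimple. So $\Lambda\simeq\fa\ltimes V$ as a Lie algebroid.

The projection $f\colon\Lambda\to\fd$ is a morphism of Lie algebroids. The flow of a time-dependent section $\sigma_t\colon V\to\fd$ of $\fd\times\TT V$ covers $\id_V$, and it changes $f$ by the gauge transformation generated by $\sigma_t$. By Lemma \ref{lem:gauge}, such a flow with $\sigma_t(0)=0$ makes $f$ constant. It restricts to the identity over $0$, so by Lemma \ref{lem:aut} it does not change the class of $\Lambda$ in $\Dir(\fd)$.

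Now $\Lambda\subseteq\fl_i\times\TT V$. Taking orthogonals shows that $\Lambda$ contains $\fl_i$. Hence $\Lambda=\fl_i\times L'$ for a Dirac structure $L'\subseteq\TT V$ whose anchor vanishes at $0$. That is, $L'$ is the graph of a Poisson structure that vanishes at $0$. Its isotropy algebra is the ideal $\fk_i$ of $\fa$, which is compact semisimple. By Conn's theorem, $[\Lambda]=[\fl_i\times\Gamma_i]$.

Apply Theorem \ref{thm:bialg} with $\Lambda_i=\fl_i\times\Gamma_i$. The flow $\Phi$ in \eqref{eq:normalform} acts only on the factor $\fd\times\TT\R^n$, so the normal form is the stated product. The listed data are invariants by their definition.
\end{proof}

For the Lie bialgebroid $(TM,T^*M)$ of a Poisson manifold, $\fd=0$ and $\fk_1=0$. Theorem \ref{thm:conn2} then reduces to Weinstein's splitting theorem combined with Conn's linearisation of the transverse Poisson structure.

\end{document}
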